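\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\duality}[2]{\langle #1, #2\rangle}
\newcommand{\sg}{(e^{tA})_{t\ge 0}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conditions}[definition]{Conditions}
\numberwithin{equation}{section}

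\begin{document}

\title[Sharp criteria for persistent irreducibility]{Sharp criteria for persistent irreducibility of eventually positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora and Gl\"uck characterized persistent irreducibility of eventually positive $C_0$-semigroups by testing orbits against positive functionals at large times. We strengthen their theorem and answer the three questions on irreducibility that they left open.

On separable $L^p$- and $C_0(L)$-spaces, we show that persistent irreducibility is equivalent to irreducibility of almost every single operator of the semigroup. For analytic semigroups on any Banach lattice, irreducibility and individual eventual positivity together are equivalent to individual eventual strong positivity. For uniformly eventually positive semigroups, testing at arbitrary times suffices unless the semigroup is nilpotent.

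Examples show that the remaining implications fail and that our hypotheses cannot be omitted. In particular, there is a uniformly eventually positive $C_0$-group on an $L^2$-space which is irreducible but not persistently irreducible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Irreducibility and eventual positivity}

A positive $C_0$-semigroup $\sg$ on a Banach lattice $E$ is \emph{irreducible}, i.e., has no invariant closed ideals other than $\{0\}$ and $E$, precisely when no non-zero positive functional annihilates the orbit of a non-zero positive vector \cite[Section~C-III.3]{Nagel}. Much of Perron--Frobenius theory for semigroups rests on this criterion.

Many evolution equations, however, have solutions that become positive only after some time. Following Daners, Gl\"uck, and Kennedy \cite{DGKa,DGKb}, one calls $\sg$ \emph{individually eventually positive} if the orbit of every $f\in E_+$ stays in $E_+$ from some time on, and \emph{uniformly eventually positive} if one time works for all $f$. For such semigroups, Arora and Gl\"uck \cite{AG} introduced \emph{persistent irreducibility}: no closed ideal other than $\{0\}$ and $E$ is invariant under $e^{tA}$ for all large $t$.

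\subsection*{Known results and open questions}

By the main result of that paper \cite[Theorem~3.6]{AG}, a real, individually eventually positive semigroup is persistently irreducible if and only if, for all non-zero $f\in E_+$ and $\varphi\in E'_+$, one has $\duality{\varphi}{e^{tA}f}\ne0$ for arbitrarily large $t$. If this is only required for some $t\ge0$, one obtains the \emph{weak condition at arbitrary times}, which lies between persistent irreducibility and irreducibility. The following questions are raised after \cite[Example~3.10]{AG} and before \cite[Proposition~3.12]{AG}.
\begin{enumerate}[label=\upshape(Q\arabic*), leftmargin=*]
\item For individually or uniformly eventually positive semigroups, does irreducibility imply the weak condition at arbitrary times?
\item For the same semigroups, does that condition imply persistent irreducibility?
\item If an analytic irreducible semigroup is individually eventually positive, does the orbit of each non-zero positive vector eventually consist of quasi-interior points?
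\end{enumerate}
It is shown in \cite{AG} that (Q1) and (Q2) cannot both have a positive answer, and that the conclusion of (Q3) holds under uniform eventual positivity. Arora \cite[Section~2]{Arora} later gave an irreducible matrix semigroup that violates the weak condition, but it is not eventually positive. The gap between individual and uniform eventual positivity has recently been studied by Arnold \cite{Arnold}, who extended the equality of spectral and growth bound on $L^p$ to the individual case, and by Dobrick \cite{Dobrick}, who showed that the gap persists for self-adjoint, hence analytic, semigroups. To our knowledge, (Q1)--(Q3) have remained open.

\subsection*{Contributions and organization of the article}

After two lemmas in Section~\ref{sec:tools}, we obtain the following results.

Regarding (Q2), the answer is positive for uniformly eventually positive semigroups that are not nilpotent (Theorem~\ref{thm:main}). It is negative for nilpotent ones (Example~\ref{exa:nilpotent}). It is also negative for non-nilpotent semigroups that are only individually eventually positive (Example~\ref{exa:poisson}); Theorem~\ref{thm:main} identifies the exact obstruction.

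Regarding (Q1), the answer is negative, even for uniformly eventually positive $C_0$-groups on $L^2$ (Example~\ref{exa:group}). So all implications between the five conditions studied in \cite{AG} are now determined. Moreover, \cite[Theorem~3.6]{AG} does not extend to weakly eventually positive semigroups (Example~\ref{exa:weak}).

Regarding (Q3), the answer is positive (Theorem~\ref{thm:analytic}).

Finally, we strengthen the conclusion of \cite[Theorem~3.6]{AG}. If $E$ is separable and has order continuous norm or is a $C_0(L)$-space, then the testing times can be confined to $\tau\bbN$ for almost every $\tau>0$, with an exceptional set that does not depend on $f$ and $\varphi$. In particular, almost every operator $e^{\tau A}$ is irreducible (Theorem~\ref{thm:single}). We are not aware of this result even for positive semigroups. It fails if either assumption on $E$ is dropped (Examples~\ref{exa:bohr} and~\ref{exa:torus}).

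\subsection*{Notation and terminology}

Banach lattices are non-zero and may be real or complex; see \cite{Schaefer} for the general theory. Semigroups are not assumed to be real, and $f\le g$ means $g-f\in E_+$. We write $f\gneq0$ for $f\in E_+\setminus\{0\}$. The principal ideal $E_u$ generated by $u\in E_+$ is a Banach space for its gauge norm; $\overline{E_u}$ denotes its closure in $E$. The vector $u$ is a \emph{quasi-interior point} if $\overline{E_u}=E$, or equivalently, if $\duality{\varphi}{u}>0$ for all $0\lneq\varphi\in E'$ \cite[Theorem~II.6.3]{Schaefer}. An operator is \emph{irreducible} if $\{0\}$ and $E$ are its only invariant closed ideals. We say that $g$ has a \emph{positive orbit} if $e^{tA}g\ge0$ for all $t\ge0$. Duality pairings are bilinear, $(u\otimes v)f:=\duality{v}{f}u$, and $\modulus{C}$ is the Lebesgue measure of $C\subseteq\bbR$.

\section{Eventual inclusions and lower bounds}\label{sec:tools}

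Our first lemma replaces the operator ranges of \cite[Section~2]{AG}. It also follows from Arnold's stronger domination estimate \cite[Corollary~2.2]{Arnold}. For the version we need, the Baire argument of \cite[Proposition~2.2]{AG} is enough.

\begin{lemma}\label{lem:ideals}
Let $\sg$ be an individually eventually positive $C_0$-semigroup on a Banach lattice $E$ and let $u\in E_+$. Then, for all sufficiently large $t$,
\[
e^{tA}u\ge0\qquad\text{and}\qquad e^{tA}\,\overline{E_u}\subseteq\overline{E_{e^{tA}u}}.
\]
\end{lemma}

\begin{proof}
For integers $n$ so large that $e^{tA}u\ge0$ for $t\ge n$, put
\[
X_n:=\big\{g\in E_u:\ e^{tA}g\in\overline{E_{e^{tA}u}}\text{ for all }t\ge n\big\}.
\]
These form an increasing sequence of subspaces that are closed for the gauge norm. If $0\le g\le u$, then $0\le e^{tA}g\le e^{tA}u$ for large $t$. Since $[0,u]$ spans $E_u$, the $X_n$ cover $E_u$. By Baire's theorem, $X_n=E_u$ for some $n$, and it remains to take closures in $E$.
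\end{proof}

The proofs of \cite[Theorem~C-III.3.2(b)]{Nagel} and \cite[Proposition~3.12]{AG} bound an orbit from below along a sequence of times. We shall need uncountably many times.

\begin{lemma}\label{lem:cantor}
Let $\sg$ be a $C_0$-semigroup on a Banach lattice $E$ and let $g\gneq0$ have a positive orbit. Then there are $h\gneq0$ and an uncountable set $K\subseteq[0,1]$ such that $h\le e^{sA}g$ for all $s\in K$.
\end{lemma}

\begin{proof}
Let $M:=\sup_{t\in[0,1]}\norm{e^{tA}}$. Choose numbers $\varepsilon_n>0$ with $\varepsilon_1\le1/3$, $\varepsilon_{n+1}\le\varepsilon_n/3$, and $\norm{e^{\varepsilon_nA}g-g}\le4^{-n}\norm{g}/M$. Set $D_0:=\{0\}$ and $D_n:=D_{n-1}+\{0,\varepsilon_n\}$. The closure $K$ of $\bigcup_nD_n$ is a Cantor set in $[0,1]$. The vector
\[
v:=\sum_{n=1}^\infty\ \sum_{s\in D_{n-1}}\modulus{e^{(s+\varepsilon_n)A}g-e^{sA}g}
\]
satisfies $\norm{v}\le\sum_{n\ge1}2^{n-1}4^{-n}\norm{g}<\norm{g}$, so $h:=(g-v)^+$ is non-zero. Telescoping gives $e^{sA}g\ge g-v$ for $s\in\bigcup_nD_n$, and by continuity for $s\in K$. As $e^{sA}g\ge0$, the claim follows.
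\end{proof}

\section{Characterizations of persistent irreducibility}\label{sec:main}

The first five of the following conditions are \cite[Conditions~3.2]{AG}.

\begin{conditions}\label{con}
Let $\sg$ be a $C_0$-semigroup on a Banach lattice $E$. Below, $f$ and $\varphi$ range over the non-zero positive elements of $E$ and $E'$.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=viii]
\item\label{c:irr} The semigroup is irreducible.
\item\label{c:weak} For all $f,\varphi$, one has $\duality{\varphi}{e^{tA}f}\ne0$ for some $t\ge0$.
\item\label{c:pers} The semigroup is persistently irreducible.
\item\label{c:zero} For all $f,\varphi$ and $t_0\ge0$, one has $\duality{\varphi}{e^{tA}f}\ne0$ for some $t\in\{0\}\cup[t_0,\infty)$.
\item\label{c:large} For all $f,\varphi$, one has $\duality{\varphi}{e^{tA}f}\ne0$ for arbitrarily large $t$.
\item\label{c:op} The operator $e^{\tau A}$ is irreducible for almost every $\tau>0$.
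\item\label{c:prog} Almost every $\tau>0$ has the following property: for all $f,\varphi$, one has $\duality{\varphi}{e^{n\tau A}f}\ne0$ for infinitely many $n\in\bbN$.
\item\label{c:strong} For all $f$, the vector $e^{tA}f$ is a quasi-interior point for all sufficiently large $t$.
\end{enumerate}
\end{conditions}

A closed ideal other than $\{0\}$ and $E$ contains some $f\gneq0$ and is annihilated by some $\varphi\gneq0$. Hence every $C_0$-semigroup satisfies
\begin{equation}\label{eq:trivial}
\begin{gathered}
\text{\ref{c:strong}}\Rightarrow\text{\ref{c:prog}}\Rightarrow\text{\ref{c:op}}\Rightarrow\text{\ref{c:pers}}\Rightarrow\text{\ref{c:irr}},\\
\text{\ref{c:large}}\Rightarrow\text{\ref{c:zero}}\Rightarrow\text{\ref{c:pers}},
\qquad
\text{\ref{c:zero}}\Rightarrow\text{\ref{c:weak}}\Rightarrow\text{\ref{c:irr}};
\end{gathered}
\end{equation}
compare \cite[Proposition~3.3]{AG}. None of the conditions changes if a real number is added to $A$, so in proofs we may assume that the growth bound is negative.

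\begin{theorem}\label{thm:main}
Let $\sg$ be an individually eventually positive $C_0$-semigroup on a Banach lattice $E$.
\begin{enumerate}[label=\upshape(\alph*), leftmargin=*]
\item Conditions \ref{c:pers}, \ref{c:zero}, and \ref{c:large} are equivalent. They hold if and only if \ref{c:weak} holds and
\begin{equation}\label{eq:alive}
e^{tA}f\ne0\qquad\text{for all }f\gneq0\text{ and all }t\ge0.
\end{equation}
\item Assume that the semigroup is uniformly eventually positive or that $E$ has an order unit. Then the semigroup is persistently irreducible if and only if it satisfies \ref{c:weak} and is not nilpotent.
\end{enumerate}
\end{theorem}

For real semigroups, the first sentence of (a) is \cite[Theorem~3.6]{AG} and the necessity of \eqref{eq:alive} is \cite[Corollary~3.8]{AG}. We repeat their argument, with Lemma~\ref{lem:ideals} in place of operator ranges, to show that realness is not needed.

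\begin{proof}
(a) Assume \ref{c:pers}. If $e^{sA}f=0$ for some $f\gneq0$, then $e^{tA}$ vanishes on $\overline{E_f}$ for large $t$ by Lemma~\ref{lem:ideals}. So $\overline{E_f}=E$ and the semigroup is nilpotent. Then $E$ is infinite-dimensional and thus has a non-trivial closed ideal, which is invariant for large times. This contradiction proves \eqref{eq:alive}.

Suppose that \ref{c:large} fails for $f$ and $\varphi$. For large $t_1$, the vector $g:=e^{t_1A}f$ is non-zero and has a positive orbit that is annihilated by $\varphi$. Then $h:=\int_0^\infty e^{tA}g\dx t\gneq0$ satisfies $0\le e^{tA}h\le h$ for all $t\ge0$. By Lemma~\ref{lem:ideals}, the ideal $\overline{E_h}\subseteq\ker\varphi$ is invariant for large times, contrary to \ref{c:pers}. In view of \eqref{eq:trivial}, the three conditions are equivalent and imply \ref{c:weak}.

Conversely, assume \ref{c:weak} and \eqref{eq:alive}. For $f\gneq0$ and all large $t_1$ we have $e^{t_1A}f\gneq0$. Applying \ref{c:weak} to these vectors gives \ref{c:large}.

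(b) By (a), it suffices to show the following: if the semigroup is not nilpotent and $e^{sA}f=0$ for some $f\gneq0$, then \ref{c:weak} fails.

In the uniform case, choose $t\ge s$ with $e^{tA}\ge0$. As $e^{tA}\ne0$, there is $\varphi\in E'_+$ with $\psi:=(e^{tA})'\varphi\gneq0$. Then $\duality{\psi}{e^{rA}f}=\duality{\varphi}{e^{(t+r)A}f}=0$ for all $r\ge0$.

If $E$ has an order unit, let $V$ be the real vector space of all real vectors whose orbit eventually vanishes. The orbit of each real vector is eventually real, so $V$ contains the real and imaginary parts of all $e^{rA}f$. By Lemma~\ref{lem:ideals}, $V$ contains no order unit, since the semigroup is not nilpotent. Hence $V$ misses the non-empty interior of $E_+$ in the real part of $E$. The Hahn--Banach theorem gives $\psi\gneq0$ that vanishes on $V$, and thus on the orbit of $f$.
\end{proof}

We now answer (Q3). For analytic semigroups, the equivalence of \ref{c:irr}--\ref{c:large} is \cite[Proposition~3.11]{AG}; the new assertion is that these conditions imply \ref{c:strong}.

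\begin{theorem}\label{thm:analytic}
For an analytic, individually eventually positive $C_0$-semigroup on a complex Banach lattice, all eight Conditions~\ref{con} are equivalent.
\end{theorem}

\begin{proof}
It remains to prove ``\ref{c:irr} $\Rightarrow$ \ref{c:strong}''. By the identity theorem, a closed ideal that is invariant for large times is invariant. So \ref{c:pers} holds, and Theorem~\ref{thm:main} yields \ref{c:large} and \eqref{eq:alive}.

Let $f\gneq0$ and choose $t_1$ such that $g:=e^{t_1A}f\gneq0$ has a positive orbit. Take $h$ and $K$ from Lemma~\ref{lem:cantor}. For each $s\in K$, both $h$ and $e^{sA}g-h$ are positive, so there is $N(s)\in\bbN$ with
\[
0\le e^{tA}h\le e^{(t+s)A}g\qquad\text{for all }t\ge N(s).
\]
As $K$ is uncountable, $N(s)$ has a constant value $N$ on an infinite set $K_0\subseteq K$. Let $r\ge N+1$. Then $0\le e^{(r-s)A}h\le e^{rA}g$ for all $s\in K_0$.

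If $\duality{\varphi}{e^{rA}g}=0$ for some $\varphi\gneq0$, then the analytic function $t\mapsto\duality{\varphi}{e^{tA}h}$ on $(0,\infty)$ has infinitely many zeros in $[r-1,r]$. So it vanishes identically, which contradicts \ref{c:large}. Thus $e^{tA}f$ is a quasi-interior point for every $t\ge t_1+N+1$.
\end{proof}

\section{Irreducibility of single operators}\label{sec:single}

Without analyticity, \ref{c:strong} may fail and single operators may be reducible, as the rotation group on $L^2(\bbT)$ shows. On the classical separable spaces, such operators are rare.

\begin{theorem}\label{thm:single}
Let $E$ be a separable Banach lattice that has order continuous norm or is of the form $C_0(L)$ for a locally compact Hausdorff space $L$. For every individually eventually positive $C_0$-semigroup on $E$, Conditions \ref{c:pers}--\ref{c:prog} are equivalent.
\end{theorem}

The theorem has precursors in ergodic theory. An ergodic flow on a standard probability space has ergodic time-$\tau$ maps for all but countably many $\tau$ \cite{PughShub}, and the $L^\infty$-eigenvalues of a conservative ergodic non-singular transformation of a standard space form a null set \cite{Aaronson}. Our proof does not use eigenfunctions. In the order continuous case, it couples the semigroup to an auxiliary flow with a mixing property, an idea borrowed from the multiplier theorem of Furstenberg and Weiss \cite{FW}.

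By \eqref{eq:trivial} and Theorem~\ref{thm:main}, we may assume \ref{c:large} and \eqref{eq:alive} and have to prove \ref{c:prog}. Replacing $f$ by $e^{n_0\tau A}f$ for large $n_0$, we see that the property of $\tau$ in \ref{c:prog} only needs to be checked for vectors with a positive orbit.

\subsection{Spaces of continuous functions}

We use Weyl's theorem \cite[Chapter~1, Section~4]{KN}: if $t_{k+1}-t_k\ge1$ for all $k$, then $(\beta t_k)$ is uniformly distributed modulo $1$ for almost every $\beta\in\bbR$.

\begin{proof}[Proof of Theorem~\ref{thm:single} for $E=C_0(L)$]
Fix $x_0\in L$. Let $\mathcal H$ be the countable set of all non-zero functions $(d-\varepsilon)^+$, where $\varepsilon>0$ is rational and $d$ belongs to a fixed countable dense subset of $E_+$. For $h\in\mathcal H$, the set
\[
R(h):=\{t\ge0:\ e^{tA}h\ge0\text{ and }(e^{tA}h)(x_0)>0\}
\]
is unbounded by \ref{c:large}. By Weyl's theorem, almost every $\tau>0$ is such that $R(h)\cap[N,\infty)$ is dense modulo $\tau$ for all $h\in\mathcal H$ and $N\in\bbN$. Fix such a $\tau$, a vector $g\gneq0$ with a positive orbit, and $\varphi\gneq0$.

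By strong continuity, there are $h\in\mathcal H$ and $\delta>0$ with $h\le e^{sA}g$ for all $s\in[0,\delta]$. The closed sets
\[
\{s\in[0,\delta]:\ 0\le e^{tA}h\le e^{(t+s)A}g\text{ for all }t\ge N\},\qquad N\in\bbN,
\]
cover $[0,\delta]$, so one of them contains a non-empty open interval $J$. For this $N$, choose $t_1,\dots,t_m\in R(h)\cap[N,\infty)$ such that the sets $t_i+J+\tau\bbZ$ cover $\bbR$. The function $h_0:=\min_ie^{t_iA}h$ is positive and does not vanish at $x_0$. For all large $t$,
\[
0\le e^{tA}h_0\le e^{(t+t_i)A}h\le e^{(t+t_i+s)A}g\qquad(1\le i\le m,\ s\in J).
\]
By \ref{c:large}, there are arbitrarily large $t$ with $\duality{\varphi}{e^{tA}h_0}>0$. For each of them we can choose $i$ and $s$ such that $t+t_i+s\in\tau\bbN$. This proves \ref{c:prog}.
\end{proof}

\subsection{Spaces with order continuous norm}

Let $E$ be separable with order continuous norm. By \cite[Theorem~1.b.14]{LT}, we may assume that $E$ is a continuously embedded ideal in $L^1(\Omega,\mu)$ that contains $L^\infty(\Omega,\mu)$, where $\mu$ is a probability measure. Let $P_X$ denote multiplication by $\one_X$. Order continuity gives $\overline{E_u}=P_{\{u>0\}}E$ for $u\in E_+$, and $P_{X_n}\to P_X$ strongly whenever $\one_{X_n}\to\one_X$ almost everywhere. The next lemma merges many vanishing blocks of an operator into one; the operator need not be positive.

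\begin{lemma}\label{lem:majority}
Let $S$ be a bounded operator on $E$ and let $(H,\rho)$ be a probability space. Let $(X_w)_{w\in H}$ and $(Y_w)_{w\in H}$ be the sections of two product measurable subsets of $H\times\Omega$, and assume that $P_{Y_w}SP_{X_w}=0$ for all $w\in H$. If $X,Y\subseteq\Omega$ are measurable and
\[
\rho\{w: x\in X_w\}>\tfrac12\quad\text{and}\quad\rho\{w: y\in Y_w\}>\tfrac12\qquad\text{for all }x\in X,\ y\in Y,
\]
then $P_YSP_X=0$.
\end{lemma}

\begin{proof}
For a sequence $(w_i)$ in $H$, let $X^{(n)}$ consist of those $x\in X$ that lie in $X_{w_i}$ for more than half of the indices $i\le n$, and define $Y^{(n)}$ likewise. By the strong law of large numbers and Fubini's theorem, we can choose $(w_i)$ such that $\one_{X^{(n)}}\to\one_X$ and $\one_{Y^{(n)}}\to\one_Y$ almost everywhere.

Split $X^{(n)}$ into finitely many pieces according to the value of $\{i\le n: x\in X_{w_i}\}$, and do the same for $Y^{(n)}$. Any two index sets with more than $n/2$ elements intersect. So for any pieces $X'$ and $Y'$ there is $i$ with $X'\subseteq X_{w_i}$ and $Y'\subseteq Y_{w_i}$, whence $P_{Y'}SP_{X'}=0$. Summing gives $P_{Y^{(n)}}SP_{X^{(n)}}=0$. Now let $n\to\infty$.
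\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single} for order continuous norm]
Assume that \ref{c:prog} fails and that the growth bound is negative.

\emph{Step 1: Selection.} The unit ball $B'$ of $E'$ is compact and metrizable in the weak${}^*$ topology. Consider all $(\beta,g,\varphi)\in(0,\infty)\times E\times B'$ such that $g\gneq0$ has a positive orbit, $\varphi\gneq0$, and $\duality{\varphi}{e^{(n/\beta)A}g}=0$ for all $n\in\bbN_0$. These triples form a Borel set, and its projection to $(0,\infty)$ is not null because \ref{c:prog} fails. By the Jankov--von Neumann theorem and the measurability of analytic sets \cite[Theorems~18.1 and~21.10]{Kechris}, this projection is Lebesgue measurable and admits a Lebesgue measurable selection $\beta\mapsto(g_\beta,\varphi_\beta)$. By Lusin's theorem, $\beta\mapsto g_\beta$ is continuous on a compact subset $\Lambda$ with $\modulus{\Lambda}>0$.

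\emph{Step 2: A family of ideals.} Endow $W:=\Lambda\times[0,1)$ with the normalized Lebesgue measure $\nu$, which is preserved by the maps
\[
\sigma_t(\beta,\theta):=(\beta,\ \theta+\beta t\bmod1).
\]
Define a continuous map $u:W\to E_+\setminus\{0\}$ by
\[
u(\beta,\theta):=\sum_{n=0}^\infty e^{\frac{n+\theta}{\beta}A}g_\beta;
\]
its values are non-zero by \eqref{eq:alive}. Since $e^{tA}u(w)$ is a tail of the series for $u(\sigma_tw)$, we have $0\le e^{tA}u(w)\le u(\sigma_tw)$ for all $w\in W$ and $t\ge0$.

Let $M_w:=\{u(w)>0\}\subseteq\Omega$. We may assume that $\{(w,x):x\in M_w\}$ is product measurable: approximate $u$ uniformly within $2^{-k}$ by countably valued Borel maps $u_k:W\to E_+$ and take the representatives $\limsup_ku_k(w)(x)$. Put
\[
G_t:=\{w\in W:\ P_{\Omega\setminus M_{\sigma_tw}}\,e^{tA}P_{M_w}=0\}.
\]
This is a Borel set, since $E$ is separable and $P_{M_w}f=\lim_kf\wedge ku(w)$ for $f\ge0$. By Lemma~\ref{lem:ideals}, each $w$ lies in $G_t$ for all large $t$. Hence $\nu(G_t)\to1$ as $t\to\infty$.

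We claim that $0<\mu(M_w)<1$ for every $w=(\beta,\theta)$. The first inequality is clear. If $\mu(M_w)=1$, choose $t$ with $w\in G_t$ and $\sigma_tw=(\beta,0)$. Then $e^{tA}E\subseteq\overline{E_{u(\beta,0)}}\subseteq\ker\varphi_\beta$, which contradicts \ref{c:large}.

\emph{Step 3: Mixing.} For measurable $C,D\subseteq W$ with sections $C_\beta,D_\beta\subseteq[0,1)$, we have
\begin{equation}\label{eq:mixing}
\lim_{t\to\infty}\nu(C\cap\sigma_t^{-1}D)=\kappa(C,D):=\frac1{\modulus{\Lambda}}\int_\Lambda\modulus{C_\beta}\modulus{D_\beta}\dx\beta.
\end{equation}
Indeed, $\int F_1\cdot(F_2\circ\sigma_t)\dx\nu$ converges to the integral of the product of the $\theta$-averages of $F_1$ and $F_2$. For functions of the form $a(\beta)e^{2\pi ik\theta}$ this is the Riemann--Lebesgue lemma, and these functions span a dense subspace of $L^2(W)$.

For $x,y\in\Omega$, let $C^x:=\{w:x\in M_w\}$ and $D^y:=\{w:y\notin M_w\}$. The numbers $m(\beta):=\int_0^1\mu(M_{(\beta,\theta)})\dx\theta$ lie in $(0,1)$ by Step~2, so Fubini's theorem gives
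\[
\int_{\Omega^2}\kappa(C^x,D^y)\dx(\mu\otimes\mu)(x,y)=\frac1{\modulus{\Lambda}}\int_\Lambda m(\beta)\big(1-m(\beta)\big)\dx\beta>0.
\]
Thus there is $\varepsilon>0$ such that $\kappa(C^x,D^y)>5\varepsilon$ on a set $Z\subseteq\Omega^2$ of positive measure. As the measure algebra of $W$ is separable, there are Borel sets $C,D\subseteq W$ for which
\[
X:=\{x:\nu(C^x\triangle C)<\varepsilon\}\qquad\text{and}\qquad Y:=\{y:\nu(D^y\triangle D)<\varepsilon\}
\]
satisfy $(\mu\otimes\mu)\big(Z\cap(X\times Y)\big)>0$. In particular, $X$ and $Y$ are not null and $\kappa(C,D)>3\varepsilon$.

\emph{Step 4: The contradiction.} By \eqref{eq:mixing} and Step~2, the set $H_t:=C\cap\sigma_t^{-1}D\cap G_t$ has measure greater than $2\varepsilon$ for all large $t$. For $x\in X$ and $y\in Y$,
\[
\nu\{w\in H_t:x\notin M_w\}<\varepsilon\qquad\text{and}\qquad\nu\{w\in H_t:y\in M_{\sigma_tw}\}<\varepsilon,
\]
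because these sets lie in $C\setminus C^x$ and $\sigma_t^{-1}(D\setminus D^y)$, respectively. Apply Lemma~\ref{lem:majority} to $e^{tA}$, the normalized restriction of $\nu$ to $H_t$, and the sets $X_w:=M_w$ and $Y_w:=\Omega\setminus M_{\sigma_tw}$. We obtain $\int_Ye^{tA}\one_X\dx\mu=0$ for all large $t$, contrary to \ref{c:large}.
\end{proof}

\subsection{Sharpness}

Both assumptions on $E$ are needed, even for positive groups. The first example is folklore.

\begin{example}\label{exa:bohr}
\emph{Separability cannot be dropped.}

Let $\bbR$ act by translations on $L^2$ of its Bohr compactification. The characters form an orthonormal basis of eigenvectors, so this positive group is strongly continuous and fixes only the constants. As it preserves a probability measure, it is irreducible. But translation by $\tau>0$ fixes the character $\chi$ that extends $t\mapsto e^{2\pi it/\tau}$, so it leaves the ideal $L^2(\{\operatorname{Re}\chi>0\})$ invariant.
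\end{example}

\begin{example}\label{exa:torus}
\emph{A positive irreducible $C_0$-group on a separable Banach lattice which consists of reducible operators.}

Let $\gamma_t:=(t,\sqrt2\,t)\in\bbT^2=\bbR^2/\bbZ^2$ and let $E$ be the completion of $C(\bbT^2)$ for the lattice norm
\[
\norm{F}:=\sup_{t\in\bbR}e^{-\modulus{t}}\modulus{F(\gamma_t)}+\sup_{x\in\bbT^2}\int_0^1\modulus{F(x+\gamma_s)}\dx s\le2\norm{F}_\infty.
\]
Translation by $\gamma_t$ has norm at most $e^{\modulus{t}}$ and defines a positive $C_0$-group $(e^{tA})_{t\in\bbR}$ on the separable space $E$.

The operator $J:=\int_0^1e^{sA}\dx s$ satisfies $\norm{JF}_\infty\le\norm{F}$, so it maps $E$ into $C(\bbT^2)$. If a closed ideal is invariant for $t\ge0$ and contains $f\gneq0$, then it contains the continuous function $Jf\gneq0$. All forward orbits in $\bbT^2$ are dense, so a finite sum of forward translates of $Jf$ has no zeros. Hence the ideal contains $C(\bbT^2)$ and equals $E$.

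Now fix $\tau>0$. Evaluation at $\gamma_t$ extends to a lattice homomorphism $\delta_t\in E'$. Thus $I:=\bigcap_{n\ge1}\ker\delta_{n\tau}$ is a closed ideal; it is invariant under $e^{\tau A}$ and $\one\notin I$. For $n\ge1$, choose a continuous $h_n:\bbT^2\to[0,1]$ with $h_n(\gamma_{n\tau})=1$. By making its support small, we achieve that $h_n(\gamma_t)=0$ for $\modulus{t}\le n\tau/2$ and that $\norm{h_n}\le e^{-n\tau/2}+2^{-n}$. Then $f:=(\one-\sum_nh_n)^+$ belongs to $I$ and $\delta_0(f)=1$. So $e^{\tau A}$ is reducible.
\end{example}

\begin{remark}
The exceptional null set in Theorem~\ref{thm:single} can be uncountable. There are invertible, conservative, ergodic, measure preserving transformations of $\sigma$-finite standard spaces with uncountably many $L^\infty$-eigenvalues $e^{2\pi i\beta}$, $\beta\in(0,1)$; see \cite{Aaronson}. The suspension flow with height $1$ induces a positive irreducible semigroup on $L^2$. If $F$ is an eigenfunction for $e^{2\pi i\beta}$, then $(x,s)\mapsto e^{2\pi i\beta s}F(x)$ is non-constant and invariant under the time-$1/\beta$ map, so the operator at time $1/\beta$ is reducible.
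\end{remark}

\section{Counterexamples}\label{sec:examples}

All semigroups in this section are real and act on separable Hilbert lattices.

\subsection{Irreducibility does not imply the weak condition}

We let different groups act on the symmetric and the antisymmetric part of a product space. Such splittings also underlie the examples in \cite[Section~5]{DGKa} and \cite{Dobrick}.

\begin{example}\label{exa:group}
\emph{A uniformly eventually positive $C_0$-group that satisfies \ref{c:irr} but not \ref{c:weak}, and hence is not persistently irreducible.}

On $L^2(\bbR)$, let $U_tf:=f(\,\cdot-t)$. Let $Bf(y):=\int b(y,x)f(x)\dx x$, where $b(y,x):=0$ for $y<0<x$ and $b(y,x):=e^{2-\modulus{x-y}}$ otherwise. Let $(S_t)_{t\in\bbR}$ be the group obtained by adding the bounded operator $B$ to the generator of $(U_t)$. For $t>0$, the Dyson--Phillips series \cite[Theorem~III.1.10]{EN} shows that $S_t$ leaves $L^2(0,\infty)$ invariant and that $S_t\ge U_t+Q_t$, where $Q_t:=\int_0^tU_{t-s}BU_s\dx s$ has the kernel
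\[
k_t(y,x)=e^{2-\modulus{y-x-t}}\ \big|\{s\in[0,t]:\ s\le-x\text{ or }s\ge t-y\}\big|.
\]
Observe that $k_t(y,x)>0$ if $x<0$ or $y>0$, and that $k_t(y,x)\ge t-2$ on the strip $\modulus{y-x-t}\le2$.

Put $a:=\one_{[-1,1]}$ and $V:=\id-a\otimes a$. Then $V^2=\id$, so $R_t:=VU_tV$ defines a $C_0$-group. For $t\ge4$ we have $R_t=U_t-K_t$ with $K_t:=(U_ta)\otimes a+a\otimes(U_{-t}a)$. The kernel of $K_t$ takes values in $[0,1]$ and vanishes outside the strip above. Hence $0\le K_t\le Q_t/2$, and so $S_t\pm R_t\ge Q_t/2$ for $t\ge4$. On $E:=L^2(\bbR)\times L^2(\bbR)$, define a $C_0$-group by
\[
e^{tA}:=\frac12\begin{pmatrix}S_t+R_t&S_t-R_t\\S_t-R_t&S_t+R_t\end{pmatrix}.
\]
For $t\ge4$, each block of $e^{tA}$ dominates $Q_t/4$; in particular, $e^{tA}\ge0$.

Let $g:=\one_{[0,1]}$ and $h:=\one_{[-1,0]}$. For $t\ge0$, both components of $e^{tA}(g,g)=(S_tg,S_tg)$ vanish on $(-\infty,0)$. So \ref{c:weak} fails for the functional $(h,0)$.

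Finally, let $I\ne\{0\}$ be a closed ideal that is invariant for all $t\ge0$. Applying $e^{4A}$ to a non-zero positive element of $I$ gives a pair of functions that are strictly positive on $(0,\infty)$. Thus $(g,-g)\in I$. From $Vg=-h$ and $U_1h=g$ we get $R_1g=h$, so $(h,-h)=e^{A}(g,-g)\in I$. Hence $I$ contains $e^{4A}(h,0)$, whose components are strictly positive almost everywhere. Therefore $I=E$.
\end{example}

\subsection{The weak condition does not imply persistent irreducibility}

Let $(L_t)_{t\ge0}$ be the nilpotent left shift semigroup on $L^2(0,1)$. As in \cite[Example~3.10]{AG}, we transfer it to $\ell^2$ by a unitary operator. The new ingredient is a basis of Helmert type in which every non-zero positive vector has almost all coefficients strictly positive.

\begin{example}\label{exa:nilpotent}
\emph{A nilpotent, hence uniformly eventually positive, contraction semigroup on $\ell^2$ that satisfies \ref{c:weak} but not \ref{c:pers}.}

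Let $(e_j)$ be the unit vectors of $\ell^2$. Set $p_1:=1$, $p_{n+1}:=p_1^2+\dots+p_n^2$, and
\[
w_n:=p_1e_1+\dots+p_ne_n-e_{n+1}\qquad(n\ge1).
\]
The recursion shows that the $w_n$ are pairwise orthogonal. A vector orthogonal to all of them is a multiple of the sequence $(p_j)\notin\ell^2$, so they are complete. If $f\ge0$ and $f_j>0$, then $\duality{w_n}{f}\ge f_j-f_{n+1}>0$ for all large $n$.

Let $U:\ell^2\to L^2(0,1)$ be a unitary operator that maps the vectors $w_n/\norm{w_n}$ onto the Haar basis, and put $e^{tA}:=U^{-1}L_tU$. If $f\gneq0$, only finitely many Haar coefficients of $Uf$ vanish. Hence there is no non-empty open interval on which $Uf$ vanishes almost everywhere. For $f,\varphi\gneq0$ and $t\in[0,1]$,
\[
\duality{\varphi}{e^{tA}f}=\int_0^{1-t}(U\varphi)(x)\,(Uf)(x+t)\dx x
\]
is the value at $1-t$ of the convolution of $U\varphi$ and $(Uf)(1-\cdot\,)$. By Titchmarsh's theorem \cite{Titchmarsh}, a convolution can vanish on $(0,1)$ only if its factors vanish almost everywhere on $(0,\alpha_1)$ and $(0,\alpha_2)$, respectively, with $\alpha_1+\alpha_2\ge1$. So \ref{c:weak} holds, whereas \eqref{eq:alive} does not.
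\end{example}

Next we show that Theorem~\ref{thm:main}(b) fails without its additional assumption.

\begin{example}\label{exa:poisson}
\emph{A non-nilpotent, individually eventually positive semigroup that satisfies \ref{c:weak} but not \ref{c:pers}.}

Let $(S_t)_{t\ge0}$ be the Poisson semigroup on $L^2(\bbR)$, given by convolution with $q_t(\xi)=t/(\pi(t^2+\xi^2))$. For $0<s\le t$ we have $\frac stq_s\le q_t\le\frac tsq_s$. Together with $1+(\xi-\zeta)^2\le2(1+\xi^2)(1+\zeta^2)$, this gives $q_1(\xi-\zeta)\ge\frac\pi4q_1(\xi)q_2(\zeta)$. Hence
\begin{equation}\label{eq:harnack}
z\ge\tfrac\pi4\duality{q_1}{z}\,q_1\qquad\text{whenever }z=S_1z_0\text{ with }z_0\ge0.
\end{equation}
Define $B:\ell^2(\bbN_0)\to L^2(\bbR)$ and $g\in\ell^2(\bbN_0)$ by
\[
By:=\sum_{k=1}^\infty2^{-k}y_k(2q_k-q_1),\qquad g_k:=\frac1{4(k+1)}.
\]
Then $Be_0=0$ and $Bg\le q_1/2$. Let $(N_t)_{t\ge0}$ be the semigroup on $\ell^2(\bbN_0)$ obtained from $(L_t)$ by a real unitary operator that identifies $e_0$ with $\one_{(0,1)}$. So $N_t=0$ for $t\ge1$, and the orbit of $e_0$ has dense span. On $E:=L^2(\bbR)\times\ell^2(\bbN_0)$, the operator
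\[
\Phi(z,v):=(z-By,\ y),\qquad\text{where }y:=v+\duality{q_1}{z}g,
\]
is an isomorphism. Put $e^{tA}:=\Phi(S_t\oplus N_t)\Phi^{-1}$. For $t\ge1$,
\begin{equation}\label{eq:poisson}
e^{tA}(x,y)=\big(z_t-\duality{q_1}{z_t}Bg,\ \duality{q_1}{z_t}g\big),\qquad\text{where }z_t:=S_t(x+By).
\end{equation}

Let $(x,y)\ge0$ not be a multiple of $f_0:=(0,e_0)$. Then
\[
z_t\ge S_tx+q_{t+1}\sum_{k=1}^\infty2^{-k}y_k\Big(2\,\frac{t+1}{t+k}-1\Big),
\]
and the sum tends to $\sum_{k\ge1}2^{-k}y_k$ as $t\to\infty$. So $z_t\gneq0$ for large $t$. As $z_t=S_1z_{t-1}$ and $\pi/4>1/2$, it follows from \eqref{eq:harnack} and \eqref{eq:poisson} that $e^{tA}(x,y)$ is a quasi-interior point for all large $t$. On the other hand, $e^{tA}f_0=(-BN_te_0,N_te_0)$ vanishes for $t\ge1$. Thus the semigroup is individually eventually positive and not nilpotent, and it violates \eqref{eq:alive}.

It remains to check \ref{c:weak} for $f_0$. Suppose that $(\psi,\eta)\ge0$ annihilates the orbit of $f_0$. Then $\duality{\eta}{v}=\duality{\psi}{Bv}$ for all $v\in\ell^2(\bbN_0)$. Since $\norm{q_k}_2\to0$, we obtain
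\[
0\le2^k\eta_k=\duality{\psi}{2q_k-q_1}\longrightarrow-\duality{\psi}{q_1}\qquad(k\to\infty).
\]
Hence $\psi=0$, and then also $\eta=0$.
\end{example}

\subsection{Weak eventual positivity does not suffice}

In analogy with the notion for single operators in \cite{Glueck}, call $\sg$ \emph{weakly eventually positive} if, for all $f\in E_+$ and $\varphi\in E'_+$, one has $\duality{\varphi}{e^{tA}f}\ge0$ for all large $t$. The implication ``\ref{c:pers} $\Rightarrow$ \ref{c:large}'' does not survive this weakening of the hypothesis.

\begin{example}\label{exa:weak}
\emph{A weakly eventually positive semigroup with bounded self-adjoint generator that satisfies \ref{c:pers} but not \ref{c:weak}.}

Let $E$ be the $\ell^2$-space with unit vectors $d_0,d_1,e_1,e_2,\dots$, and let $[n]\in\{0,1\}$ be the parity of $n$. For $n\ge1$, define
\[
v_n:=d_{[n]}+\sum_{j=1}^nc_{n,j}e_j-e_{n+1},
\]
where $c_{n,1}:=1$ and $c_{n,m+1}:=\duality{d_{[n]}}{d_{[m]}}+\sum_{j=1}^mc_{n,j}c_{m,j}$ for $1\le m<n$. The $v_n$ are pairwise orthogonal and all $c_{n,j}$ are at least $1$. If $f\ge0$ is not in the span of $d_0$ and $d_1$, then $\duality{v_n}{f}>0$ for large $n$, as in Example~\ref{exa:nilpotent}. If $f=\alpha_0d_0+\alpha_1d_1$, then $\duality{v_n}{f}=\alpha_{[n]}$.

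Let $\lambda_n:=n/(n+1)$ and $A:=\sum_n\lambda_n\norm{v_n}^{-2}v_n\otimes v_n$, where the series converges strongly. For $f,\varphi\gneq0$,
\[
\duality{\varphi}{e^{tA}f}=\duality{\varphi}{f}+\sum_{n=1}^\infty(e^{t\lambda_n}-1)a_n,\qquad a_n:=\frac{\duality{v_n}{\varphi}\duality{v_n}{f}}{\norm{v_n}^2}.
\]
If one of $f,\varphi$ is a multiple of $d_0$ and the other is a multiple of $d_1$, this expression vanishes for all $t$. So \ref{c:weak} fails. In every other case there is $N$ such that $a_N>0$ and $a_n\ge0$ for all $n\ge N$. As $(\lambda_n)$ is strictly increasing, $\duality{\varphi}{e^{tA}f}\to\infty$. So the semigroup is weakly eventually positive.

Finally, let $I$ be a closed ideal other than $\{0\}$ and $E$. We can choose unit vectors $f\in I$ and $\varphi\perp I$ from the list above such that $\{f,\varphi\}\ne\{d_0,d_1\}$. Then $e^{tA}f\notin I$ for all large $t$, which proves \ref{c:pers}.
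\end{example}

\end{document}
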